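\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comm}{{\rm Comm}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\sym}{{\rm Sym}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Measure equivalence rigidity of amalgams]{A short proof of measure equivalence rigidity\\ for amalgamated free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kida proved that the double of a higher rank lattice along a suitable subgroup is rigid in measure equivalence. We give a short proof of this theorem. Each of the two factors defines a countable partition of a given coupling, and rigidity follows because the two partitions coincide. The proof also applies to amalgams of two different lattices.
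\end{abstract}

\maketitle

\section{Introduction}\label{sec-int}

By a theorem of Furman \cite{furman-mer}, the measure equivalence class of a higher rank lattice consists, up to finite groups, of the lattices in the same Lie group. Kida \cite{kida} discovered that an amalgam of two copies of such a lattice can be more rigid than the lattice itself. The purpose of this paper is to give a simpler proof of that result. We begin with the definitions.

\begin{defn}[\cite{gromov}]
A {\it coupling} of countable groups $\Gamma$ and $\Lambda$ is a standard Borel space $\Sigma$ with a non-zero $\sigma$-finite measure $m$ and commuting measure-preserving actions, of $\Gamma$ on the left and of $\Lambda$ on the right, each of which is essentially free and has a fundamental domain of finite measure. Groups having a coupling are {\it measure equivalent (ME)}. One calls $\Gamma$ {\it ME rigid} if every countable group ME to $\Gamma$ is {\it virtually isomorphic} to it, that is, isomorphic to it up to finite index subgroups and finite kernels.
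\end{defn}

The groups we consider are the following.

\medskip

\noindent {\bf Assumption $(\star)$}: For $i=1,2$, the group $\Gamma_i$ is a lattice in a connected, center-free, simple Lie group $G_i^0$ of real rank at least two. We write $G_i=\aut(G_i^0)$, and $C_i$ for the commensurator of $\Gamma_i$ in $G_i$. The group $A$ is infinite and is embedded in each $\Gamma_i$ with infinite index, and $\Gamma=\Gamma_1\ast_A\Gamma_2$.

\begin{thm}\label{thm-main}
Under Assumption $(\star)$, suppose that for $i=1,2$,
\begin{enumerate}
\item[(a)] $[A:A\cap\gamma A\gamma^{-1}]=\infty$ for every $\gamma\in\Gamma_i\setminus A$; and
\item[(b)] every non-neutral element of $C_i$ has infinitely many $A$-conjugates.
\end{enumerate}
Then $\Gamma$ is ME rigid.
\end{thm}

Condition (a) is written ${\rm LQN}_{\Gamma_i}(A)=A$ in \cite{kida}. As $C_i$ is countable, condition (b) means that $C_i$ has no probability measure invariant under conjugation by $A$ except the Dirac measure at the neutral element. Kida's Theorem 1.4 in \cite{kida} is thus the case of Theorem \ref{thm-main} in which the two inclusions $A<\Gamma_i$ are the same. For different inclusions, his Theorem 7.10 requires that the identification of the two copies of $A$ extend to their commensurators in $C_1$ and $C_2$. We do not need this requirement.

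Here is the idea of the proof. Given a coupling $\Sigma$ of $\Gamma$ and $\Lambda$, form the self-coupling $\Omega=(\Sigma\times\Sigma)/\Lambda$ of $\Gamma$. It contains a self-coupling of $\Gamma_i$, which maps equivariantly into $C_i$. We keep only the fiber $R_i$ of this map over the neutral element. Seen in $\Sigma\times\Sigma$, the set $R_i$ is an equivalence relation with countably many classes, which are permuted by $\Gamma_i\times\Lambda$. Seen in $\Omega$, it is a set of finite measure preserved under conjugation by $A$. The second description, together with (a) and (b), gives $R_1=R_2$ in a few lines. The classes are then permuted by the whole of $\Gamma\times\Lambda$, and the stabilizer of one class is a virtual isomorphism between $\Gamma$ and $\Lambda$.

The same two partitions yield Kida's theorem on orbit equivalence \cite[Theorem 1.3]{kida}, and show that condition (a), which he assumes there, can be dropped.

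\begin{thm}\label{thm-oe}
Under Assumption $(\star)$, let $\Gamma$ and a countable group $\Lambda$ act on a standard probability space $X$ essentially freely, preserving the measure, and with the same orbits. Define $\alpha\colon\Gamma\times X\to\Lambda$ by $\gamma x=\alpha(\gamma,x)x$. If all finite index subgroups of $A$ are ergodic on $X$, then $\alpha$ is cohomologous to an isomorphism $\Gamma\to\Lambda$, and the two actions are conjugate.
\end{thm}

Let us compare the proof with that in \cite{kida}. We use three theorems that Kida also uses: that of Adams and Spatzier on cocycles and trees, that of Furman on self-couplings of lattices, and Moore's ergodicity theorem. From \cite{kida} we take the ideas of cutting out small couplings by means of the Bass--Serre tree and of excluding the Haar measure by Moore's theorem, but we quote no result of that paper. There are three simplifications.
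\begin{itemize}
\item Kida glues the maps attached to the vertices into one map to an amalgam of $C_1$ and $C_2$, studies that group through normal forms, and passes from it to the abstract commensurator of $\Gamma$. Couplings which exchange the two types of vertices need a further argument. The equality $R_1=R_2$ replaces all of this.
\item Kida obtains automorphisms of the tree by analyzing isomorphisms of measured groupoids. We need only permutations of the vertices, such as he uses for free products in \cite[Section 11.3]{kida}. They come directly from Furman's representation argument once it is run in a monoid, so no groupoids appear.
\item Kida's proof depends on Ratner's measure classification theorem \cite{ratner-measure}, through \cite[Lemma 4.6]{furman-mer}. We prove the required statement in half a page, by the shearing argument from Ratner's earlier work on joinings \cite{ratner-join}.
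\end{itemize}
The groupoid step has since been carried out for other classes of groups, for example in \cite{kida-ex}, \cite{hh} and \cite{eh}, but we know of no other proof of Kida's theorem. The comparison of two structures along a common subgroup is in the spirit of the use of weak mixing in Popa's cocycle superrigidity theorem \cite{popa}.

\medskip

\noindent {\bf Organization of the paper.} Section \ref{sec-coup} contains general lemmas on couplings, and Section \ref{sec-lat} deals with a single lattice. The sets $R_i$ are constructed in Section \ref{sec-part}, and Theorem \ref{thm-main} is proved in Section \ref{sec-mer}. Section \ref{sec-add}, which is not needed for that proof, contains Theorem \ref{thm-oe} and recovers further results of \cite{kida}.

\medskip

\noindent {\bf Notation and conventions.} The neutral element is denoted by $e$. Sets and maps are Borel, and in measure spaces all equalities and inclusions are meant up to null sets. A {\it partition} is a countable partition into sets of positive measure, called its {\it pieces}. It is {\it invariant} under a group if the group permutes the pieces. If a countable group acts with a fundamental domain, then so does any subgroup on any subset that it preserves, and we give the quotient the measure of a fundamental domain. A map $\varphi$ on a self-coupling of $\Gamma$ is {\it equivariant} if $\varphi(\gamma\omega\gamma')=\gamma\varphi(\omega)\gamma'$ for all $\gamma,\gamma'\in\Gamma$.

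\section{Couplings and invariant partitions}\label{sec-coup}

In this section, $\Gamma$ and $\Lambda$ are arbitrary countable groups, and $(\Sigma,m)$ is a coupling of them.

\subsection{Three observations}

The first lemma is used at nearly every step of the paper.

\begin{lem}\label{lem-finite}
Let a countable group $K$ act on a finite measure space $Z$, preserving the measure. Any $K$-equivariant map from $Z$ to a countable $K$-set takes almost all its values in finite orbits.
\end{lem}

\begin{proof}
The fibers over the points of one orbit are disjoint and have equal measure.
\end{proof}

\begin{lem}\label{lem-small}
Let $\Sigma'\subset\Sigma$ be a set of positive measure, invariant under subgroups $\Gamma'<\Gamma$ and $\Lambda'<\Lambda$. If $\Sigma'$ is disjoint from $\gamma\Sigma'$ for all $\gamma\notin\Gamma'$ and from $\Sigma'\lambda$ for all $\lambda\notin\Lambda'$, then it is a coupling of $\Gamma'$ and $\Lambda'$.
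\end{lem}

\begin{proof}
The measure spaces $\Gamma'\backslash\Sigma'$ and $\Sigma'/\Lambda'$ embed into $\Gamma\backslash\Sigma$ and $\Sigma/\Lambda$.
\end{proof}

\begin{lem}\label{lem-virtual}
If $\Sigma$ has a $(\Gamma\times\Lambda)$-invariant partition with a piece $E$ of finite measure, then $\Gamma$ and $\Lambda$ are virtually isomorphic.
\end{lem}

\begin{proof}
Let $S=\{\,(\gamma,\lambda)\in\Gamma\times\Lambda\mid\gamma E=E\lambda\,\}$ be the stabilizer of $E$. The kernel of the projection $S\to\Gamma$ is a subgroup of $\Lambda$ preserving $E$. It has a fundamental domain in $E$, and so is finite because $0<m(E)<\infty$. The images of the pieces form a $\Gamma$-invariant partition of $\Sigma/\Lambda$, and the image of $S$ in $\Gamma$ is the stabilizer of the image of $E$. By Lemma \ref{lem-finite}, it has finite index. By symmetry, the projection $S\to\Lambda$ also has finite kernel and an image of finite index.
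\end{proof}

\subsection{Furman's argument in a monoid}\label{subsec-monoid}

Let $X$ and $Y$ be fundamental domains in $\Sigma$ for $\Lambda$ and $\Gamma$, respectively. The quotient $\Omega=(\Sigma\times\Sigma)/\Lambda$ by the diagonal action is a self-coupling of $\Gamma$, with actions $\gamma[x,y]\gamma'=[\gamma x,\gamma'^{-1}y]$ and with the images of $Y\times X$ and $X\times Y$ as fundamental domains. We identify sets and maps on $\Omega$ with $\Lambda$-invariant ones on $\Sigma\times\Sigma$.

For groups, the next lemma goes back to \cite[Section 5]{furman-mer}; see also \cite[Theorem 2.6]{bfs}. The point of allowing monoids is that invertibility becomes part of the conclusion.

\begin{lem}\label{lem-rep}
Let $M$ be a standard Borel monoid, with a homomorphism from $\Gamma$ to its group of units $M^\times$. Suppose that every probability measure on $M$ invariant under conjugation by $\Gamma$ is concentrated at $e$. For any equivariant map $c\colon\Omega\to M$, there are a map $\psi\colon\Sigma\to M^\times$ and a homomorphism $\rho\colon\Lambda\to M^\times$ such that
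\[c(x,y)=\psi(x)\psi(y)^{-1},\qquad\psi(\gamma x\lambda)=\gamma\psi(x)\rho(\lambda).\]
\end{lem}

\begin{proof}
For $n=2,3$, consider the map
\[\Sigma^n\ni(x_1,\ldots,x_n)\mapsto c(x_1,x_2)\cdots c(x_n,x_1)\in M.\]
It is invariant under $\Lambda\times\Gamma^{n-1}$, where $\Lambda$ acts diagonally and $\Gamma^{n-1}$ acts on $x_2,\ldots,x_n$. This action has the fundamental domain $X\times Y^{n-1}$ of finite measure. The action of $\Gamma$ on $x_1$ descends to the quotient and conjugates the values of the map. By the hypothesis on $M$, the map equals $e$ a.e.

The case $n=2$ shows that $c(x,y)$ and $c(y,x)$ are inverse to each other. The case $n=3$ then gives $c(x,y)=c(x,z)c(y,z)^{-1}$. For a.e.\ $z$, the map $\psi=c(\cdot,z)$ therefore satisfies the first formula and $\psi(\gamma x)=\gamma\psi(x)$. Finally, $c(x\lambda,y\lambda)=c(x,y)$ implies $\psi(x)^{-1}\psi(x\lambda)=\psi(y)^{-1}\psi(y\lambda)$ for a.e.\ $(x,y)$. This element is thus a constant $\rho(\lambda)$, and $\rho$ is clearly a homomorphism.
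\end{proof}

\section{Self-couplings of higher rank lattices}\label{sec-lat}

Throughout this section, $\Delta$ is a lattice in a connected, center-free, simple Lie group $G^0$ of real rank at least two, with Lie algebra $\mathfrak{g}$. We regard $G=\aut(G^0)$ as the closed subgroup $\aut(\mathfrak{g})$ of $GL(\mathfrak{g})$, with identity component $G^0$. Let $C$ be the commensurator of $\Delta$ in $G$. Our goal is Proposition \ref{prop-comm}, a criterion for an equivariant map to take values in $C$.

The group $\Delta$ has property (T), and hence is finitely generated. By the Borel density theorem, every finite index subgroup of $\Delta$ has trivial centralizer in $G$ (see \cite{zimmer} for these facts). Consequently $C$ is countable, and each of its non-neutral elements has infinitely many $\Delta$-conjugates. We also need the following two theorems.

\begin{thm}[{\cite[Theorem 4.1]{furman-mer}}]\label{thm-furman}
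Every self-coupling of $\Delta$ has an equivariant map into $G$.
\end{thm}

This is only the existence part of the cited theorem. Furman derives it from the superrigidity theorems of Margulis and Zimmer, without Ratner's theorem.

\begin{thm}[{\cite{moore}, \cite[Theorem 2.2.19]{zimmer}}]\label{thm-moore}
In a unitary representation of $G^0$, a vector fixed by a subgroup with non-compact closure is fixed by $G^0$.
\end{thm}

The next lemma is essentially \cite[Lemma 4.6]{furman-mer}. The method of the proof below comes from \cite{ratner-join}; see \cite[Chapter 1]{morris} for an exposition of it.

\begin{lem}\label{lem-shear}
An ergodic $\Delta$-invariant probability measure $\mu$ on $G/\Delta$ is either concentrated on $C/\Delta$ or invariant under $G^0$.
\end{lem}

\begin{proof}
If $\mu$ has an atom $g\Delta$, then it is concentrated on the orbit of this point, which is finite. Thus $\Delta\cap g\Delta g^{-1}$ is a lattice, and $g\in C$. From now on, assume that $\mu$ has no atoms.

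On $Z=G^0/\Delta\times G/\Delta$, let $\nu$ be the probability measure whose first marginal is the Haar measure and whose conditional measure over $g\Delta$ is $g_*\mu$. The diagonal action of $G^0$ on $(Z,\nu)$ is induced from the action of $\Delta$ on $(G/\Delta,\mu)$, so it is measure-preserving and ergodic. For $h\in G^0$, let $\tau_h$ be the translation by $h$ of the second coordinate alone. The set
\[N=\{\,h\in G^0\mid(\tau_h)_*\nu=\nu\,\}\]
is a closed subgroup, and it is normal because $g\tau_hg^{-1}=\tau_{ghg^{-1}}$. It suffices to show that $N\neq\{e\}$. Indeed, we then have $N=G^0$, so that $g_*\mu$ is $G^0$-invariant for a.e.\ $g$, and hence so is $\mu$.

Choose a non-trivial unipotent one-parameter subgroup $(u_t)$ of $G^0$. It is ergodic on $(Z,\nu)$ by Theorem \ref{thm-moore}. By the theorems of Birkhoff and Egorov and the separability of $C_0(Z)$, there is a compact set $L\subset Z$ of positive measure such that for every $f\in C_0(Z)$,
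\begin{equation}\label{eq-birkhoff}
\lim_{r\to\infty}\frac1r\int_0^rf(u_tz)\,dt=\nu(f)\quad\text{uniformly for }z\in L.
\end{equation}
Since the conditional measures have no atoms, some fiber of $L$ over $G^0/\Delta$ is infinite, and so has an accumulation point $z\in L$. We obtain $g_n\in G^0\setminus\{e\}$ with $g_n\to e$ and $z_n=\tau_{g_n}z\in L$. We have
\[u_tz_n=\tau_{p_n(t)}u_tz,\qquad\text{where }p_n(t)=u_tg_nu_{-t}.\]
The $p_n$ are polynomials of bounded degree with values in ${\rm End}(\mathfrak{g})$. If some $p_n$ is constant, then (\ref{eq-birkhoff}) for $z_n$ and $z$ gives $\nu(f)=\nu(f\circ\tau_{g_n})$ for all $f$, and $g_n\in N$.

Otherwise, for large $n$, let $r_n$ be the least $t>0$ with $\|p_n(t)-e\|=1/2$ in the operator norm. Then $r_n\to\infty$ because $g_n\to e$. The polynomials $q_n(s)=p_n(sr_n)$ have bounded degree and are uniformly bounded on $[0,1]$. After passing to a subsequence, they converge uniformly there to a polynomial $q$. The element $h=q(1)$ satisfies $\|h-e\|=1/2$, so it is invertible and lies in $G^0\setminus\{e\}$.

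Given $f\in C_0(Z)$ and $\varepsilon>0$, there is $s_0\in(0,1)$ such that $\|f\circ\tau_{q_n(s)}-f\circ\tau_h\|_\infty<\varepsilon$ for all $s\in[s_0,1]$ and all large $n$. The averages of $f(u_tz_n)$ and $f(\tau_hu_tz)$ over $t\in[s_0r_n,r_n]$ then differ by at most $\varepsilon$. By (\ref{eq-birkhoff}), they tend to $\nu(f)$ and $\nu(f\circ\tau_h)$. Since $\varepsilon$ is arbitrary, $h\in N$.
\end{proof}

The use of Moore's theorem in the next proof follows \cite[Section 5.3]{kida}.

\begin{prop}\label{prop-comm}
Let $\Omega$ be a self-coupling of $\Delta$ and $\varphi\colon\Omega\to G$ an equivariant map. Suppose that $W\subset\Omega$ is a coupling of an infinite subgroup $A<\Delta$ and an infinite index subgroup $B<\Delta$. Then $\varphi(\omega)\in C$ for a.e.\ $\omega\in W$.
\end{prop}

\begin{proof}
The map $\varphi$ sends the measure of $\Omega/\Delta$ to a finite $\Delta$-invariant measure on $G/\Delta$. By Lemma \ref{lem-shear}, applied to its ergodic components, this measure is absolutely continuous outside $C/\Delta$. Hence Haar null subsets of $G\setminus C$ have null preimages under $\varphi$.

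Put $W'=W\setminus\varphi^{-1}(C)$. The image in $G/B$ of the measure of $W'/B$ is finite, $A$-invariant and absolutely continuous. Let $f$ be its density. By Theorem \ref{thm-moore}, the vector $\sqrt f\in L^2(G/B)$ is $G^0$-invariant. Every $G^0$-orbit in $G/B$ has infinite volume because $[\Delta:B]=\infty$. Thus $f=0$, and $W'$ is null.
\end{proof}

\section{Partitions associated with the factor subgroups}\label{sec-part}

We now work under Assumption $(\star)$. Fix a coupling $(\Sigma,m)$ of $\Gamma$ and a countable group $\Lambda$, and let $\Omega=(\Sigma\times\Sigma)/\Lambda$ be as in Section \ref{subsec-monoid}. We attach to each $\Gamma_i$ a subset of $\Omega$ and a partition of $\Sigma$.

\subsection{Permutations of vertices}\label{subsec-perm}

Let $T$ be the Bass--Serre tree of $\Gamma$ (see \cite{serre}), with vertex set $V=\Gamma/\Gamma_1\sqcup\Gamma/\Gamma_2$ and edge set $\Gamma/A$. We write $\Gamma_v$ for the stabilizer of $v\in V$, and $v_1$, $v_2$ for the adjacent vertices given by the cosets $\Gamma_1$, $\Gamma_2$. Let $\sym(V)$ be the group of all permutations of $V$.

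\begin{lem}\label{lem-tree}
\begin{enumerate}
\item[(i)] For $v\in V$, the only vertex with finite $\Gamma_v$-orbit is $v$.
\item[(ii)] If condition (a) of Theorem \ref{thm-main} holds, then the only vertices with finite $A$-orbit are $v_1$ and $v_2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $w\neq v$, then $\Gamma_v\cap\Gamma_w$ fixes an edge at $v$, and so has infinite index in $\Gamma_v$. If $w\notin\{v_1,v_2\}$, let $v_i$ be the nearer of these two vertices to $w$. The geodesic from $v_i$ to $w$ begins with an edge $\gamma A$ with $\gamma\in\Gamma_i\setminus A$. Then $A\cap\Gamma_w$ lies in $A\cap\gamma A\gamma^{-1}$, which has infinite index in $A$ by (a).
\end{proof}

\begin{thm}[\cite{as}]\label{thm-as}
Let a countable group $K$ with property (T) act on a standard finite measure space $D$, preserving the measure. Let $\alpha$ be a cocycle of this action with values in a countable group acting without inversions on a countable tree. Then there is a map $f$ from $D$ to the vertex set such that $f(k\cdot\omega)=\alpha(k,\omega)f(\omega)$ for all $k\in K$ and a.e.\ $\omega\in D$.
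\end{thm}

\begin{lem}\label{lem-perm}
There are an equivariant map $\Phi\colon\Omega\to\sym(V)$, a map $\psi\colon\Sigma\to\sym(V)$ and a homomorphism $\rho\colon\Lambda\to\sym(V)$ such that
\[\Phi(x,y)=\psi(x)\psi(y)^{-1},\qquad\psi(\gamma x\lambda)=\gamma\psi(x)\rho(\lambda).\]
\end{lem}

\begin{proof}
Let $D\subset\Omega$ be a fundamental domain for the left action of $\Gamma$. The group $\Gamma_i$ acts on $D$ by $k\cdot\omega=\alpha(k,\omega)\omega k^{-1}$, where the cocycle $\alpha(k,\omega)\in\Gamma$ is determined by the requirement that this point lie in $D$. Take $f_i\colon D\to V$ from Theorem \ref{thm-as}, and extend it to $\Omega$ by $f_i(\gamma\omega)=\gamma f_i(\omega)$. The extension is invariant under the right action of $\Gamma_i$. The formula
\[\Phi(\omega)(\gamma v_i)=f_i(\omega\gamma),\qquad\gamma\in\Gamma,\ i=1,2,\]
therefore defines an equivariant map $\Phi$ from $\Omega$ to the monoid $M$ of all maps $V\to V$.

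Let $\Gamma$ act on $M$ by conjugation, and take any invariant probability measure on $M$. For each $v\in V$, the map $M\ni\sigma\mapsto\sigma(v)$ is $\Gamma_v$-equivariant, so $\sigma(v)=v$ a.e.\ by Lemmas \ref{lem-finite} and \ref{lem-tree} (i). The measure is thus concentrated at $e$, and Lemma \ref{lem-rep} applies to $\Phi$.
\end{proof}

\subsection{The neutral fibers}

For $i=1,2$ and $w\in V$, put
\[\Omega_i=\{\,\omega\in\Omega\mid\Phi(\omega)v_i=v_i\,\},\qquad\Sigma_i^w=\{\,x\in\Sigma\mid\psi(x)w=v_i\,\}.\]
For fixed $i$, the non-null sets $\Sigma_i^w$ form a partition of $\Sigma$, and in $\Sigma\times\Sigma$ we have
\begin{equation}\label{eq-squares}
\Omega_i=\bigsqcup_{w\in V}\Sigma_i^w\times\Sigma_i^w.
\end{equation}
In particular, $\Omega_i$ is not null. By Lemma \ref{lem-small}, $\Omega_i$ is a self-coupling of $\Gamma_i$, and each non-null $\Sigma_i^w$ is a coupling of $\Gamma_i$ and $\Lambda_w=\{\,\lambda\in\Lambda\mid\rho(\lambda)w=w\,\}$. Theorem \ref{thm-furman} gives an equivariant map $\varphi_i\colon\Omega_i\to G_i$.

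\begin{lem}\label{lem-countable}
The map $\varphi_i$ takes values in $C_i$.
\end{lem}

\begin{proof}
Say $i=1$. The sets $\{\,\omega\in\Omega_1\mid\Phi(\omega)w=v_2\,\}$ with $w\in V\setminus\{v_1\}$ cover $\Omega_1$. By Lemma \ref{lem-small}, each of them is either null or a coupling of $A$ and $\Gamma_1\cap\Gamma_w$. The latter group has infinite index in $\Gamma_1$ by Lemma \ref{lem-tree} (i), so Proposition \ref{prop-comm} applies.
\end{proof}

We define
\[R_i=\{\,\omega\in\Omega_i\mid\varphi_i(\omega)=e\,\}.\]

\begin{prop}\label{prop-part}
For $i=1,2$, the set $R_i$ has the following properties.
\begin{enumerate}
\item[(i)] It has finite measure in $\Omega$, and $\gamma R_i\gamma^{-1}=R_i$ for all $\gamma\in\Gamma_i$.
\item[(ii)] There is a unique partition $\cP_i$ of $\Sigma$ such that $R_i=\bigsqcup_{E\in\cP_i}E\times E$.
\item[(iii)] The partition $\cP_i$ is $(\Gamma_i\times\Lambda)$-invariant. For each piece $E$, the sets $\gamma E$ with $\gamma\in\Gamma$ are pairwise disjoint, and so $m(E)$ is at most the measure of $\Gamma\backslash\Sigma$.
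\end{enumerate}
\end{prop}

\begin{proof}
If $\omega$ and $\gamma\omega$ both lie in $R_i$, then $\gamma v_i=v_i$, so that $\gamma\in\Gamma_i$ and $e=\varphi_i(\gamma\omega)=\gamma$. The left $\Gamma$-translates of $R_i$ are thus pairwise disjoint, and $R_i$ has finite measure. Its invariance under conjugation follows from the equivariance of $\varphi_i$. This proves (i).

For each non-null $\Sigma_i^w$, apply Lemma \ref{lem-rep} to this coupling of $\Gamma_i$ and $\Lambda_w$, with $M=C_i$ and with $c$ the restriction of $\varphi_i$ to $\Sigma_i^w\times\Sigma_i^w$. This is allowed because $C_i$ is countable and its non-neutral elements have infinitely many $\Gamma_i$-conjugates. We obtain $\psi_i^w\colon\Sigma_i^w\to C_i$ with $\varphi_i(x,y)=\psi_i^w(x)\psi_i^w(y)^{-1}$. By (\ref{eq-squares}), the non-null fibers of the maps $\psi_i^w$ form a partition as in (ii). It is unique because the piece containing a.e.\ point $x$ is the section of $R_i$ at $x$.

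In $\Sigma\times\Sigma$, the set $R_i$ is invariant under the diagonal action of $\Lambda$, and by (i) under that of $\Gamma_i$. By uniqueness, $\cP_i$ is invariant under both groups. For $\gamma\neq e$, the set $(\gamma E\cap E)\times E$ lies in the null set $\gamma R_i\cap R_i$, so $\gamma E\cap E$ is null. This proves (iii).
\end{proof}

\section{Measure equivalence rigidity}\label{sec-mer}

We keep the notation of Section \ref{sec-part} and now bring in conditions (a) and (b).

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-part} (i), the group $A$ acts on the finite measure space $R_1\subset\Omega$ by $\omega\mapsto a\omega a^{-1}$, preserving the measure. We apply Lemma \ref{lem-finite} to this action twice.

The map $\omega\mapsto\Phi(\omega)v_2$ from $R_1$ to $V$ is $A$-equivariant. By condition (a) and Lemma \ref{lem-tree} (ii), its values lie in $\{v_1,v_2\}$. Since the permutation $\Phi(\omega)$ fixes $v_1$, it also fixes $v_2$. Hence $R_1\subset\Omega_2$.

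The map $\varphi_2\colon R_1\to C_2$ is now defined, and it is $A$-equivariant for the conjugation action on $C_2$. By condition (b), it equals $e$. Hence $R_1\subset R_2$.

By symmetry, $R_1=R_2$, and so $\cP_1=\cP_2$. This partition is invariant under both $\Gamma_1\times\Lambda$ and $\Gamma_2\times\Lambda$, and therefore under $\Gamma\times\Lambda$. Its pieces have finite measure. By Lemma \ref{lem-virtual}, $\Gamma$ and $\Lambda$ are virtually isomorphic.
\end{proof}

\begin{rem}\label{rem-action}
The partition also gives the superrigidity of actions obtained in \cite{kida}. Two weakly orbit equivalent, free, ergodic, probability-measure-preserving actions of $\Gamma$ and $\Lambda$ are the actions on $\Sigma/\Lambda$ and $\Gamma\backslash\Sigma$ for an ergodic coupling $\Sigma$ (see \cite[Section 3]{furman-oer}). By ergodicity, all pieces are translates of one piece $E$. Let $S$ be its stabilizer, and let $N_1$, $N_2$ be the finite kernels of the projections of $S$ to $\Gamma$ and $\Lambda$. The two actions are induced from those of the finite index subgroups $S/N_j$ on $E/N_j$ for $j=1,2$, so they are virtually conjugate.
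\end{rem}

\begin{rem}\label{rem-comm}
When $\Lambda=\Gamma$, we recover Kida's equivariant map from $\Sigma$ to the abstract commensurator $\comm(\Gamma)$. An element of $\Gamma$ with finite conjugacy class fixes $v_1$ by Lemma \ref{lem-tree} (i), and is then neutral by (b). For any piece $E$, the kernels of the two projections of its stabilizer are finite and normalized by finite index subgroups of $\Gamma$, so they are trivial. The relation $\theta_E(\lambda)E=E\lambda$ thus defines an isomorphism $\theta_E$ between finite index subgroups of $\Gamma$. We have $\theta_{\gamma E\gamma'}={\rm Ad}\,\gamma\circ\theta_E\circ{\rm Ad}\,\gamma'$, so the map sending the points of $E$ to the class of $\theta_E$ is equivariant.
\end{rem}

\section{Additional results}\label{sec-add}

We prove Theorem \ref{thm-oe}, and then treat the two results of \cite{kida} in which the factors need not be lattices.

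\subsection{Orbit equivalence rigidity}

Conditions (a) and (b) played no part in the construction of $\cP_1$ and $\cP_2$. Here an ergodicity assumption makes the two partitions agree.

\begin{proof}[Proof of Theorem \ref{thm-oe}]
Let $\Sigma=X\times\Lambda$, with the product $m$ of the given measure and the counting measure, and with the actions $\gamma(x,\kappa)\lambda=(\gamma x,\alpha(\gamma,x)\kappa\lambda)$. The set $X\times\{e\}$ is a fundamental domain for both actions. By Proposition \ref{prop-part} (iii), the pieces of $\cP_1$ and $\cP_2$ have measure at most $1$.

The common refinement $\cP$ of $\cP_1$ and $\cP_2$ is $(A\times\Lambda)$-invariant, so the images of its pieces form an $A$-invariant partition of $X=\Sigma/\Lambda$. By Lemma \ref{lem-finite}, each image is invariant under a finite index subgroup of $A$, and hence equals $X$. Every piece of $\cP$ thus has measure at least $1$. It follows that $\cP=\cP_1=\cP_2$, and this partition is $\Gamma$-invariant.

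Fix a piece $E$. It has measure $1$ and projects onto $X$, so it is the graph of a map $b\colon X\to\Lambda$, and the pieces are exactly the sets $E\lambda$. Its $\Gamma$-translates are disjoint, so it is also a fundamental domain for $\Gamma$. The relation $\gamma E=E\theta(\gamma)$ therefore defines an isomorphism $\theta\colon\Gamma\to\Lambda$, and it says that
\[\alpha(\gamma,x)=b(\gamma x)\theta(\gamma)b(x)^{-1}.\]
The map $h(x)=b(x)^{-1}x$ satisfies $h(\gamma x)=\theta(\gamma)h(x)$. It is a measure-preserving bijection, because $(x,b(x))\mapsto(h(x),e)$ is the map along $\Gamma$-orbits between the fundamental domains $E$ and $X\times\{e\}$.
\end{proof}

\subsection{Other rigid factors}

The following form of Theorem \ref{thm-main} covers all the groups in \cite[Theorem 7.10]{kida}. We write $\aut(T)$ for the group of all simplicial automorphisms of the Bass--Serre tree.

\begin{thm}
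Let $\Gamma=\Gamma_1\ast_A\Gamma_2$ be an amalgam of countable groups with $A$ infinite, all of whose self-couplings have equivariant maps into $\aut(T)$. Suppose that for $i=1,2$,
\begin{itemize}
\item either $\Gamma_i<G_i$ is as in Assumption $(\star)$, or $G_i$ is a countable group containing $\Gamma_i$ into which every self-coupling of $\Gamma_i$ maps equivariantly;
\item $A$ has infinite index in $\Gamma_i$ and is its own commensurator in $\Gamma_i$; and
\item condition (b) holds for the commensurator $C_i$ of $\Gamma_i$ in $G_i$.
\end{itemize}
Then $\Gamma$ is ME rigid, and Remarks \ref{rem-action} and \ref{rem-comm} apply to it.
\end{thm}

\begin{proof}
The map $\Phi$ of Lemma \ref{lem-perm} is now given, with values in $\aut(T)$. For countable $G_i$, Lemma \ref{lem-countable} follows from Lemma \ref{lem-finite}, applied to the maps $\Omega_i/\Gamma_i\to G_i/\Gamma_i$ and $\Gamma_i\backslash\Omega_i\to\Gamma_i\backslash G_i$ induced by $\varphi_i$.

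The only other change is in the proof that $R_1\subset\Omega_2$. By Lemma \ref{lem-small}, the set $\Omega_1\cap\Omega_2$ is null or a self-coupling of $A$. The argument just given, with $A<C_1$ in place of $\Gamma_i<G_i$, shows that the values of $\varphi_1$ on this set commensurate $A$. For $\omega\in R_1$, the vertex $\Phi(\omega)v_2$ is adjacent to $v_1$, so it equals $\gamma v_2$ for some $\gamma\in\Gamma_1$. Then $\gamma^{-1}\omega\in\Omega_1\cap\Omega_2$ and $\varphi_1(\gamma^{-1}\omega)=\gamma^{-1}$. Thus $\gamma\in A$ and $\omega\in\Omega_2$.
\end{proof}

\subsection{Factors with property (T)}

Finally, we recover \cite[Theorem 1.2]{kida}.

\begin{thm}
Let $\Gamma=\Gamma_1\ast_A\Gamma_2$, where each $\Gamma_i$ is a countable group with property (T), contains $A$ with infinite index, and satisfies condition (a). Let $\Sigma$ be a coupling of $\Gamma$ and $\Lambda$. Then a subgroup $\Lambda_+<\Lambda$ of index at most two acts on $T$ without inversions, and each simplex has ME stabilizers in $\Gamma$ and $\Lambda_+$. If $A$ is ergodic on $\Sigma/\Lambda$, then $\Lambda_+$ is the amalgam of its stabilizers of $v_1$ and $v_2$ over their intersection.
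\end{thm}

\begin{proof}
Section \ref{subsec-perm} uses only these hypotheses. Let $u,v\in V$ be adjacent, and let $w(\omega)$ be the vertex following $\Phi(\omega)^{-1}u$ on the geodesic to $\Phi(\omega)^{-1}v$. The map $\omega\mapsto\Phi(\omega)w(\omega)$ descends to $\Omega/\Gamma$, is $(\Gamma_u\cap\Gamma_v)$-equivariant, and omits the value $u$. By Lemmas \ref{lem-finite} and \ref{lem-tree} (ii), it equals $v$. Thus $\Phi(\omega)^{-1}$ sends edges to edges, and since $T$ is a tree, it is an automorphism. As $\psi=\Phi(\cdot,z)$ for a generic $z$, both $\psi$ and $\rho$ take values in $\aut(T)$.

Let $H<\aut(T)$ be the subgroup preserving each $\Gamma/\Gamma_i$. After multiplying $\psi$ on the right by a fixed automorphism and conjugating $\rho$ accordingly, we may assume that $\Sigma_+=\psi^{-1}(H)$ is not null. Put $\Lambda_+=\rho^{-1}(H)$. For a simplex $s$, the $\Gamma$-translates of $\{\,x\in\Sigma_+\mid\psi(x)s=s\,\}$ cover $\Sigma_+$. This set is therefore not null, and by Lemma \ref{lem-small} it is a coupling of the two stabilizers of $s$.

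If $A$ is ergodic on $\Sigma/\Lambda$, then the $\Lambda_+$-orbit of the edge $\psi(x)^{-1}\{v_1,v_2\}$ is the same for a.e.\ $x\in\Sigma_+$. Replacing $x$ by its $\Gamma$-translates, we see that this orbit contains every edge. The last assertion follows from \cite[I.4.1]{serre}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} S. Adams and R. Spatzier, Kazhdan groups, cocycles and trees, {\it Amer. J. Math.} {\bf 112} (1990), 271--287.

\bibitem{bfs} U. Bader, A. Furman and R. Sauer, Integrable measure equivalence and rigidity of hyperbolic lattices, {\it Invent. Math.} {\bf 194} (2013), 313--379.

\bibitem{eh} A. Escalier and C. Horbez, Graph products and measure equivalence: classification, rigidity, and quantitative aspects, arXiv:2401.04635.

\bibitem{furman-mer} A. Furman, Gromov's measure equivalence and rigidity of higher rank lattices, {\it Ann. of Math. (2)} {\bf 150} (1999), 1059--1081.

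\bibitem{furman-oer} A. Furman, Orbit equivalence rigidity, {\it Ann. of Math. (2)} {\bf 150} (1999), 1083--1108.

\bibitem{gromov} M. Gromov, Asymptotic invariants of infinite groups, in {\it Geometric group theory, Vol. 2}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{hh} C. Horbez and J. Huang, Measure equivalence rigidity among the Higman groups, arXiv:2206.00884.

\bibitem{kida} Y. Kida, Rigidity of amalgamated free products in measure equivalence, {\it J. Topol.} {\bf 4} (2011), 687--735. Numbering refers to arXiv:0902.2888, version of February 2011.

\bibitem{kida-ex} Y. Kida, Examples of amalgamated free products and coupling rigidity, arXiv:1007.1529.

\bibitem{moore} C. C. Moore, Ergodicity of flows on homogeneous spaces, {\it Amer. J. Math.} {\bf 88} (1966), 154--178.

\bibitem{morris} D. W. Morris, {\it Ratner's theorems on unipotent flows}, Chicago Lectures in Math., Univ. of Chicago Press, 2005.

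\bibitem{popa} S. Popa, Cocycle and orbit equivalence superrigidity for malleable actions of $w$-rigid groups, {\it Invent. Math.} {\bf 170} (2007), 243--295.

\bibitem{ratner-join} M. Ratner, Horocycle flows, joinings and rigidity of products, {\it Ann. of Math. (2)} {\bf 118} (1983), 277--313.

\bibitem{ratner-measure} M. Ratner, On Raghunathan's measure conjecture, {\it Ann. of Math. (2)} {\bf 134} (1991), 545--607.

\bibitem{serre} J.-P. Serre, {\it Trees}, Springer-Verlag, 1980.

\bibitem{zimmer} R. J. Zimmer, {\it Ergodic theory and semisimple groups}, Monogr. Math. 81, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
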